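\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\hp}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Bergman kernels of analytic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
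We determine which bounded pseudoconvex domains in $\cx^n$ with Levi-flat faces have a rational Bergman kernel. Up to a rational map, they are exactly the finite quotients of products of $n$ bordered Riemann surfaces. We also show that a polyhedron bounded by more than $n$ pairwise independent rational functions has a transcendental Bergman kernel. Neither result assumes any symmetry of the domain or any transversality of its faces.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Polyhedral domains}
Let $n\geq 2$, and let $f_1,\dots,f_m$ be rational functions on $\cx^n$. A bounded connected component $\Omega$ of the set
\begin{equation}\label{eq-poly}
\{z\in\cx^n\mid f_j \text{ is holomorphic at $z$ and } \abs{f_j(z)}<1,\ 1\leq j\leq m\}
\end{equation}
will be called a \emph{rational polyhedron}. We say that $f_j$ \emph{gives a face} if $\abs{f_j}=1$ on some real hypersurface contained in $\partial\Omega$. More generally, a bounded pseudoconvex domain has \emph{flat faces} if every real-analytic hypersurface contained in its boundary is Levi-flat. All analytic polyhedra have this property, and so does the symmetrized polydisc. We ask when the Bergman kernel $\B_\Omega(z,w)$ of such a domain is rational or algebraic in $(z,\ol w)$.

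In the plane, Bell \cite{bell95} showed that a finitely connected domain has a rational kernel exactly when it has a rational conformal map onto the disc. Ebenfelt, Xiao and Xu \cite{exx1,exx2} proved the analogous statement, with the ball in place of the disc, for smoothly bounded pseudoconvex domains in $\cx^2$. For singular domains there is a long list of examples. Rational kernels were found for generalized Hartogs triangles \cite{edholm}, for elementary Reinhardt domains of signature one \cite{ckmm}, for monomial polyhedra with $n$ faces \cite{bcem,ccggw}, and for the symmetrized polydisc \cite{ez}. Each of these domains is essentially a finite quotient of a polydisc, so that Bell's transformation formula \cite{bell82} applies. In the other direction, Chakrabarti, Konkel, Mainkar and Miller \cite{ckmm} found elementary Reinhardt domains whose kernels are not rational, and asked whether rationality has structural consequences like those known in the plane.

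\subsection{Rational kernels}
We show that the quotient construction is the only source of rational kernels, provided that the disc is allowed to be replaced by other Riemann surfaces.

By a \emph{bordered surface} we mean the interior $F$ of a compact connected Riemann surface with nonempty boundary. Its Schottky double is denoted by $\wh F$. For a product $D=F_1\times\dots\times F_n$ we put $\wh D=\wh F_1\times\dots\times\wh F_n$. An automorphism of $D$ is \emph{split} if it permutes the factors by conformal maps. Split automorphisms extend to $\wh D$. Hence, if $G$ is a finite group of them, $D/G$ is an open subset of the projective variety $\wh D/G$.

\begin{thm}\label{thm-rational}
Let $\Omega\subset\cx^n$ be a bounded pseudoconvex domain with flat faces. The Bergman kernel of $\Omega$ is rational if and only if there are a product $D$ of $n$ bordered surfaces, a finite group $G$ of split automorphisms of $D$, and a rational map
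\[\Theta:\cx^n\dashrightarrow \wh D/G\]
which maps $\Omega$ biholomorphically onto $D/G$ after relatively closed pluripolar sets are removed from both. In that case, if $\vartheta$ is a local lift of $\Theta$ to $D$,
\begin{equation}\label{eq-formula}
\B_\Omega(z,w)=\sum_{\gamma\in G}\det(\gamma\circ\vartheta)'(z)\cdot\B_D\bigl(\gamma\vartheta(z),\vartheta(w)\bigr)\cdot\ol{\det\vartheta'(w)}.
\end{equation}
\end{thm}

In contrast with the planar case, multiply connected factors do occur. An example in $\cx^2$ is given in Section~\ref{sec-examples}.

\subsection{Transcendental kernels}
Most of the argument uses only that the kernel is algebraic, and gives the following.

\begin{thm}\label{thm-transc}
Let $\Omega\subset\cx^n$ be a rational polyhedron defined by $f_1,\dots,f_m$. Suppose that each $f_j$ gives a face, and that $df_i\wedge df_j\not\equiv0$ for $i\neq j$. If $\B_\Omega$ is algebraic, then $m=n$.
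\end{thm}

For instance, the kernel of $\{\abs{z_1}<1,\ \abs{z_2}<1,\ \abs{z_1+z_2}<1\}$ is transcendental. An elementary Reinhardt domain of signature at least two has $n+1$ faces, so the transcendence conjectured in \cite{ckmm} is a special case. The condition $m=n$ is not sufficient (see Section~\ref{sec-examples}), and we do not obtain a complete classification of algebraic kernels.

The proofs rest on the fact that an algebraic function has no logarithmic terms in its expansions. At strongly pseudoconvex points this fact is used in \cite{exx1}, together with Fefferman's expansion. A flat face is instead foliated by complex leaves, and we show that the obstruction there is the curvature of the family of Bergman spaces of the leaves. For smooth families this curvature was computed by Maitani and Yamaguchi \cite{my}, Berndtsson \cite{berndtsson} and Wang \cite{wang}, who also relates its vanishing to triviality of the family. Formula \eqref{eq-g} below is a version of their formulas. Our families may degenerate at the boundary, and Section~\ref{sec-log} deals with this directly. Section~\ref{sec-corners} reduces to leaves of dimension one by scaling, in the spirit of \cite{bsy}. Sections~\ref{sec-transc} and~\ref{sec-rational} pass from the boundary to the whole domain.

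\section{Preliminaries}

\subsection{Bergman theory}
For a complex manifold $M$, possibly disconnected, $A^2(M)$ is the space of square integrable holomorphic forms of top degree, with kernel $\B_M$ and orthogonal projection $\Pi$. It is unchanged when a closed pluripolar set is removed. For the upper half-plane, $\B_\hp(t,s)=-\pi^{-1}(t-\ol s)^{-2}$.

We use the Donnelly--Fefferman estimate \cite{df}. If $\omega=i\partial\dbar\varrho$ is a complete K\"ahler metric on $M$ and $\abs{\partial\varrho}_\omega$ is bounded, then every smooth square integrable form $\eta$ of type $(\dim M,0)$ satisfies
\begin{equation}\label{eq-df}
\norm{\eta-\Pi\eta}\leq C\norm{\dbar\eta}_\omega .
\end{equation}

Let $F$ be a bordered surface and $\sigma$ the reflection of $\wh F$. The kernel $\B_F(u,w)$ extends meromorphically to $\wh F$ in both variables, and its only singularity is a double pole at $u=\sigma w$ (see \cite{ss}). Let $a=\sum c_j\B_F(\cdot,w_j)$ be a finite sum, and put $\ell(\beta)=\sum\ol{c_j}\,\beta(w_j)$. Thus $\ell(\beta)=\ip{\beta,a}=\frac i2\int\beta\wedge\ol a$ for $\beta\in A^2(F)$. Differentiating the Green function with respect to its pole gives a function $\mathcal G$, harmonic except for simple poles at the $w_j$ and zero on $\partial F$, with
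\begin{equation}\label{eq-green}
d\mathcal G=\ol a-\sigma^*\ol a .
\end{equation}
By Stokes' theorem, if $\beta$ is a closed square integrable $1$-form which is holomorphic near the $w_j$, and $\chi$ is a smooth function equal to $1$ near the $w_j$, then
\begin{equation}\label{eq-stokes}
\frac i2\int_F\beta\wedge d(\chi\mathcal G)=\ell(\beta).
\end{equation}

\subsection{Walls}
We use standard facts on semialgebraic sets, including \L ojasiewicz's inequality and Hardt's triviality theorem \cite{bcr}. The word \emph{generic} means outside a proper complex algebraic subvariety. A semialgebraic set of real dimension less than $n$ in an $n$-dimensional variety lies in such a subvariety.

Let $X$ be a smooth irreducible closed subvariety of $\{P\neq0\}\subset\cx^N$, where $P$ is a polynomial. A \emph{leaf map} is an unramified, finitely valued algebraic map $\tau$ from $X$ to a compact Riemann surface $R$, together with a compact semialgebraic curve $\Gamma\subset R$ without isolated points. Its local determinations are called \emph{branches}. The \emph{wall} of a branch $\tau$ is $\tau^{-1}(\Gamma)$.

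\begin{defn}
A \emph{polyhedron} in $X$ is a bounded union $\Omega$ of components of the complement of the walls of finitely many leaf maps, such that:
\begin{enumerate}
\item[(W1)] Every branch is a submersion, and the differentials of any set of branches have locally constant rank. Distinct branches of one leaf map take distinct values at each point.
\item[(W2)] Near each value in $\Gamma$ taken by $\tau$, there is a coordinate on $R$ in which $\Gamma$ is the real axis and the values of $\tau$ on $\Omega$ lie in the upper half-plane. We call it a \emph{real coordinate}.
\end{enumerate}
The polyhedron is \emph{reduced} if any two distinct branches have independent differentials.
\end{defn}

The domain of Theorem~\ref{thm-transc} becomes a reduced polyhedron when a hypersurface is deleted from $\cx^n$. The leaf maps are the $f_j$, and $\Gamma$ is the unit circle. Multivalued leaf maps are needed for the next lemma.

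\begin{lem}\label{lem-walls}
Let $\Omega\subset\cx^n$ be a bounded pseudoconvex domain with flat faces and rational kernel. After a pluripolar set is added and a hypersurface is deleted, $\Omega$ is a reduced polyhedron.
\end{lem}

\begin{proof}
By a theorem of Pflug and Zwonek \cite{pz}, the diagonal kernel of a bounded pseudoconvex domain is bounded near a boundary point only if the complement of the domain is pluripolar near that point. Add all such points to $\Omega$. Let $Q(z,\ol w)$ be the denominator of $\B_\Omega$ in lowest terms. Then
\begin{equation}\label{eq-nopole}
Q(z,\ol w)\neq0\qquad\text{for } z,w\in\Omega,
\end{equation}
while $Q(z,\ol z)=0$ on $\partial\Omega$. So $\Omega$ is a component of $\{Q(z,\ol z)\neq0\}$, and is semialgebraic. Semialgebraic sets of real codimension two are removable for $A^2$. Hence $\partial\Omega$ is the closure of its hypersurface strata.

Near a generic point, such a stratum is $\{\im t=0\}$ for a holomorphic submersion $t$. Polarization shows that $Q(z,\ol w)=0$ when $t(z)=\ol{t(w)}$. The level sets of $t$ are therefore pieces of components of the hypersurfaces $Q(\cdot,\ol w)=0$. They belong to a one-parameter algebraic family $\{L_b\}_{b\in R}$, whose generic members are irreducible and distinct. There are finitely many such families. For each, let $\tau(z)=\{b\mid z\in L_b\}$, and let $\Gamma$ be the one-dimensional part of the set of $b$ such that $Q(z,\ol z)=0$ on $L_b$.

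The walls miss $\Omega$ and contain its boundary. Off a hypersurface, (W1) holds and the system is reduced. Near a generic point of $\Gamma$, choose a coordinate in which $\Gamma$ is real. Polarization gives $Q(z,\ol w)=0$ for $z\in L_b$ and $w\in L_{\ol b}$. By \eqref{eq-nopole}, $\Omega$ meets at most one of these two hypersurfaces. This gives (W2) after finitely many $L_b$ are deleted.
\end{proof}

Every polyhedron carries a metric to which \eqref{eq-df} applies. Each component of $R\setminus\Gamma$ is a bordered surface, so it has a strictly subharmonic defining function $r<0$. For a small constant $c>0$, put
\begin{equation}\label{eq-metric}
\varrho=\abs{z}^2-\log(-\log\abs{cP})-\sum_\tau\log(-r\circ\tau),\qquad\omega=i\partial\dbar\varrho,
\end{equation}
where the sum is over all branches. Then $\omega$ is complete on $\Omega$, and $\abs{\partial\varrho}_\omega$ is bounded. In a real coordinate $t$, the term of $\omega$ coming from $\tau$ is asymptotic to $i\,dt\wedge d\ol t/(2\im t)^2$ as $\im t\to0$.

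\section{The kernel at a corner}\label{sec-corners}

In this section $\Omega$ is a connected polyhedron in $X$, and $n=\dim X$.

\subsection{Leaves}
Let $t=(t_1,\dots,t_k)$ be branches with independent differentials, written in real coordinates, which vanish at a point $p\in\ol\Omega\cap X$. Continuing $t$ along its zero set gives a smooth irreducible closed subvariety $C\subset X$. By (W1), $t$ is single-valued near $C$, and every branch is either \emph{parallel} (a function of $t$) or \emph{transverse} (a submersion on $C$). We assume that each parallel wall through $p$ contains $\{t\in\rl^k\}$ near $p$. This is so when the values of the chosen branches at $p$ are generic. Let $\psi_l(t)$ be the real coordinates of these walls, and put
\[\Lambda=\{y\in\rl^k\mid d\psi_l(y)>0\text{ for all }l\},\qquad T_\Lambda=\rl^k+i\Lambda .\]

By (W1), a minimal linear relation among the $d\psi_l$ gives an identity
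\begin{equation}\label{eq-circuit}
\im\psi_{l_0}=\textstyle\sum_l c_l\im\psi_l
\end{equation}
with smooth nonvanishing coefficients. By (W2), the chamber where all $\im\psi_l>0$ accumulates at $p$, so \eqref{eq-circuit} shows that $\Lambda$ is nonempty. The chamber is locally connected at $t=0$, since its points can be moved in a fixed direction of $i\Lambda$. Thus, near a point of $C$ lying on no transverse wall, $\Omega$ is either empty or equal to the chamber. The points of the second kind form the \emph{leaf} $F^\circ$. It is a polyhedron in $C$, for the transverse branches.

Since $C$ is Stein, a neighborhood of it retracts holomorphically onto it \cite{forstneric}. This gives product coordinates $(t,u)$ near any compact subset of $C$. Put $\iota_\eps(T,u)=(\eps T,u)$.

\begin{lem}\label{lem-limit}
As $\eps\to0^+$, the kernels $\iota_\eps^*\B_\Omega$ converge to $\B_{T_\Lambda}\otimes\B_{F^\circ}$. If $\B_\Omega$ is algebraic, so are the kernels of $T_\Lambda$ and of each component of $F^\circ$. If $\B_\Omega$ is rational, then $\B_{F^\circ}$ is rational on $C$.
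\end{lem}

\begin{proof}
Each compact subset of $M=T_\Lambda\times F^\circ$ is embedded in $\Omega$ by $\iota_\eps$ for small $\eps$. Let $\lambda$ be a finite combination of point evaluations on $M$. By Montel's theorem and Fatou's lemma, the norms of the transplanted functionals on $A^2(\Omega)$ have upper limit at most $\norm\lambda$.

For the lower bound, note that $\iota_\eps^*\omega$ converges locally uniformly to
\[\omega_\infty=\sum_l\frac{i\,d\psi_l(dT)\wedge\ol{d\psi_l(dT)}}{(2\im d\psi_l(T))^2}+\omega_{F^\circ},\]
where $\omega_{F^\circ}$ is the metric \eqref{eq-metric} of the leaf. This metric is complete on $M$. So there are compactly supported $\chi_\nu\to1$, equal to $1$ on any given compact set for large $\nu$, with $\abs{d\chi_\nu}_{\omega_\infty}\leq1/\nu$. Given $\beta\in A^2(M)$, transplant $\chi_\nu\beta$ to $\Omega$. For small $\eps$, \eqref{eq-df} makes it holomorphic by a correction of norm at most $C\norm\beta/\nu$. The correction is holomorphic where $\chi_\nu=1$, so its effect on $\lambda$ is also $O(1/\nu)$. Hence the norms converge to $\norm\lambda$, and polarization gives the convergence of the kernels.

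Finally, substitute $t=\eps T$ in a polynomial equation satisfied by $\B_\Omega$, and take the coefficient of the lowest power of $\eps$. The result is a nontrivial equation for the limit, of no larger degree. Its coefficients are polynomial in the scaled variables and rational on $C$.
\end{proof}

\subsection{Vertices}
A point of $\ol\Omega\cap X$ is a \emph{vertex} if the branches whose walls pass through it have rank $n$, and these walls meet in a manifold of real dimension $n$. This is the case $k=n$ above.

\begin{lem}\label{lem-cone}
Let $\Lambda\subset\rl^n$ be an open polyhedral cone containing no line. If $\B_{T_\Lambda}$ is algebraic, then $\Lambda$ is simplicial.
\end{lem}

\begin{proof}
On the diagonal, the kernel is a constant multiple of
\[K(y)=\int_{\Lambda^*}e^{-2\xi\cdot y}\mu(\xi)\,d\xi,\qquad \frac1{\mu(\xi)}=\int_\Lambda e^{-2\xi\cdot y}\,dy\]
(see \cite{koranyi}). Triangulating $\Lambda$ shows that $\mu$ is rational and homogeneous of degree $n$. It is $O(\abs\xi^n)$ on $\Lambda^*$, and tends to $0$ at each facet of $\Lambda^*$.

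Take coordinates $y=(y_1,y')$ in which a given facet $\Lambda_1$ of $\Lambda$ lies in $\{y_1=0\}$ and the positive $y_1$-axis lies in $\Lambda$. On $\Lambda^*$ we then have $\abs{\xi'}\leq C\xi_1$ and $\xi'\in\Lambda_1^*$. Expand $\mu=\sum_i\mu_i(\xi')\xi_1^{-i}$ at $\xi_1=\infty$, and suppose that $\mu_j\neq0$ for some $j\geq1$. Let $q(\xi')$ be a nonzero polynomial which vanishes on $\partial\Lambda_1^*$ and is divisible by the leading coefficient, in $\xi_1$, of the denominator of $\mu$.

For a small $\theta>0$ and large $\xi_1$, the points with $\xi'\in\Lambda_1^*$, $\abs{q(\xi')}\geq\xi_1^{-\theta}$ and $\abs{\xi'}\leq\xi_1^\theta$ lie in $\Lambda^*$, and the expansion is uniform there. The other points are negligible after multiplication by $q^Ne^{-2\xi'\cdot y'}$, if $y'\in\Lambda_1$ and $N$ is large. Hence
\[\int_{\{\xi'\mid\xi\in\Lambda^*\}} q^N\mu\, e^{-2\xi'\cdot y'}\,d\xi'=\sum_{i\leq j}c_i(y')\,\xi_1^{-i}+O\bigl(\xi_1^{-j-1/2}\bigr).\]
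Here $c_j$ is the Laplace transform of $q^N\mu_j$ over $\Lambda_1^*$, so we can choose $y'$ with $c_j(y')\neq0$. The expansion of $q(-\frac12\partial_{y'})^NK$ at $y_1=0$ then contains the term $y_1^{j-1}\log y_1$. This is impossible for an algebraic function.

Thus $\mu$ is a polynomial in $\xi_1$, and its denominator is constant in the direction of the normal to $\Lambda_1$. The normals to the facets span $\rl^n$, so $\mu$ is a polynomial. It has degree $n$ and vanishes on every facet of $\Lambda^*$. Hence there are only $n$ facets.
\end{proof}

\begin{prop}\label{prop-vertex}
The polyhedron $\Omega$ has vertices. If $\B_\Omega$ is algebraic, then near every vertex
\begin{equation}\label{eq-orthant}
\Omega=\{\im t_1>0,\dots,\im t_n>0\}
\end{equation}
for $n$ independent branches in real coordinates.
\end{prop}

\begin{proof}
The points of $X$ at which the walls through the point meet in dimension less than $n$ lie in a hypersurface. Let $P_1$ be a multiple of $P$ which vanishes there but not on all of $X$. For small $\eta>0$, the maximum of $\abs{P_1}^2+\eta\abs z^2$ on $\ol\Omega$ is attained at a point $p$ with $P_1(p)\neq0$. If the branches whose walls contain $p$ had rank less than $n$, their common level set would contain a complex curve through $p$ in $\ol\Omega$. This would contradict strict plurisubharmonicity, so $p$ is a vertex.

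By Lemmas~\ref{lem-limit} and~\ref{lem-cone}, the cone $\Lambda$ at any vertex is simplicial. Take the $t_i$ to be the branches defining its facets. By \eqref{eq-circuit}, the other inequalities defining the chamber follow from \eqref{eq-orthant}.
\end{proof}

\subsection{Boundary curves}\label{sec-curves}
Assume that $\B_\Omega$ is algebraic. Let $t=(t_1,\dots,t_{n-1})$ be as in \eqref{eq-orthant}, with generic real value $x$. The level set $C$ is a curve; let $\wt C$ be its smooth completion. Take a component of the leaf, and add to it the isolated points of its complement in $\wt C$, which we call \emph{punctures}. The result $F$ is a bordered surface, and we call it a \emph{boundary curve}. The coordinates $z$ are bounded on $F$, so $\ol F\neq\wt C$.

Outside a finite set $\mathcal E$, every point of $\partial F\subset\wt C$ is a vertex. The cone at such a vertex has an edge along $F$, and the facets containing this edge are given by $t_1,\dots,t_{n-1}$. So near the vertex,
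\begin{equation}\label{eq-edge}
\Omega=\{\im t_1>0,\dots,\im t_{n-1}>0,\ \im f>0\},
\end{equation}
where $f$ is one further branch, in a real coordinate. At this stage, $f$ could come from unrelated leaf maps on different arcs of $\partial F$.

\section{The logarithmic term at a flat face}\label{sec-log}

Let $X$ be a surface, and let $\Omega\subset X$ be a connected polyhedron, not necessarily reduced, with algebraic kernel. Let $F$ be a boundary curve lying over a generic value of a branch $t$. We take this value to be $0$.

The nearby level curves complete to a smooth proper family over a disc, in which the added points form disjoint sections. Since $\ol F$ has a Stein neighborhood $W$ in $\wt C$, the family has product coordinates $(t,u)$ near $\ol F$. Here $u$ is a holomorphic function on $W$ without critical points \cite{forstneric}. With $f$ as in \eqref{eq-edge}, define
\[v=-f_t/f_u\qquad\text{on }\partial F\setminus\mathcal E .\]

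\begin{prop}\label{prop-flat}
The function $v$ extends holomorphically to $F$.
\end{prop}

\begin{proof}
We test the kernel against forms that concentrate near $t=0$ and vanish to high order on $\mathcal E$. We may assume $\mathcal E\neq\emptyset$.

\emph{Step 1: uniform coordinates.} Since the value $0$ is generic, all branches extend continuously, as finitely valued maps, to a neighborhood of $\{0\}\times W$. No transverse branch takes a value in $\Gamma$ at a puncture, since its wall would then meet the leaf. Thus near each point of $F$ the domain is $\{\im t>0\}$, possibly with a section removed. For the same reason, and by (W1), no other branch of the leaf map of $t$ takes the value $0$ on $\ol F\setminus\mathcal E$.

Let $\delta(u)$ be the distance from $u$ to $\mathcal E$. By \L ojasiewicz's inequality, there is an $M$ such that the following hold on the ball of radius $\delta^M$ about $(0,u)$, for $u\in\ol F$ near $\mathcal E$. The domain is $\{\im t>0\}$ or is given by \eqref{eq-edge}. The other branches just mentioned stay at distance at least $\delta^M$ from $0$. The functions $f$ and $1/f_u$, and the derivatives of $(t,u)$ along $X$, are $O(\delta^{-M})$. Away from $\mathcal E$ we use balls of a fixed radius.

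Near $\partial F$, define $u_t$ by $f(t,u_t)=f(0,u)$, and patch it with $u_t=u$ by a cutoff. After increasing $M$, the map $u\mapsto u_t$ is defined for $\abs t<\delta^M$ and is holomorphic in $t$. Its derivatives up to order four are $O(\delta^{-M})$, and $\partial_tu_t|_{t=0}=v$ on $\partial F$. Put $\theta=1/(4M)$. For small $\eps$, the map $(t,u)\mapsto(t,u_t)$ embeds
\[N_\eps=\{\im t>0,\ \abs t<\eps^{1/2}\}\times\{u\in F\mid\delta(u)>\eps^\theta\}\]
in $\Omega$, apart from the sections. It is injective as a map to $X$ because of the bound on the other branches. It sends the parts $\im t=0$ and $u\in\partial F$ of the boundary into $\partial\Omega$.

Fix a small generic disc $W_0\subset F$ on which $u_t=u$. Near $t=s=0$ and $u,w\in W_0$, the polar and branch loci of $\B_\Omega((t,u),(s,w))$ are then contained in $\{t=\ol s\}$.

\emph{Step 2: test forms.} Let $\mathcal T$ consist of the $1$-forms which are holomorphic on the closure of $F$ in $\wh F$, and vanish to a fixed high order at the boundary points over $\mathcal E$. This space is dense in $A^2(F)$. By Beurling's estimate, a coordinate of $\wh F$ centered at such a point is $O(\delta^{1/2})$. It continues by reflection to the balls of Step~1. So we can choose the order of vanishing to make the forms in $\mathcal T$, and their derivatives up to order four, $O(\delta^N)$ on these balls, with $N=400M$.

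Fix $q\in F$. Choose $a=\sum c_j\B_F(\cdot,w_j)$, with $w_j\in W_0$, such that
\[a\in\mathcal T,\qquad\norm a=1,\qquad a(q)\neq0 .\]
This is possible because evaluation at $q$ and the boundary jets, applied to $\B_F(\cdot,w)$, give functions of $w$ whose poles differ in position or order. Let $\ell$ and $\mathcal G$ be as in \eqref{eq-green} and \eqref{eq-stokes}. Near $\mathcal E$, both $\sigma^*\ol a$ and $\mathcal G$ are $O(\delta^N)$.

Write $a=a(u)\,du$. The function $\Phi_0=a(u)\,\partial_tu_t|_{t=0}$ has finite energy. Let $\Phi$ be the harmonic function on $F$ with the same boundary values $va$. \emph{We shall prove that $\dbar\Phi=0$.}

Choose $\alpha'\in\mathcal T$ with
\begin{equation}\label{eq-constraint}
\ip{\alpha'+\partial\Phi,a}=0,
\end{equation}
and put $\alpha=a+t\alpha'$. The pullback $\alpha_t=u_t^*\alpha$ is closed and holomorphic in $t$. Its $t$-derivative at $0$ is $\alpha'+d\Phi_0$. By Stokes' theorem we may replace $\Phi_0$ by $\Phi$ in integrals against closed forms. Taylor's formula therefore gives, for $\abs t<\eps^{1/2}$,
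\[\frac i2\int_{\delta>\eps^\theta}\alpha_t\wedge\ol{\alpha_t}=1+g(t)+O(\abs t^3+\eps^{10}).\]
The linear term is absent by \eqref{eq-constraint}, and for some constant $c$,
\begin{equation}\label{eq-g}
g(t)=\bigl(\norm{\alpha'+\partial\Phi}^2-\norm{\dbar\Phi}^2\bigr)\abs t^2+\re(ct^2).
\end{equation}

\emph{Step 3: an approximate kernel.} Write a holomorphic $2$-form as $\beta=dt\wedge\beta(t)$, and set
\[L\beta(t)=\frac{\ell(\beta(t))}{1+t\ell(\alpha')},\qquad\text{so that}\quad L(dt\wedge\alpha)=1 .\]
Let $\phi(T)$ be a polynomial in $(T+i)^{-1}$ divisible by $(T+i)^{-30}$. The functional $\lambda=\ip{\cdot,\phi}$ on $A^2(\hp)$ is a combination of derivatives at $i$ of order at least $28$. Let $k_\eps\in A^2(\Omega)$ represent the functional $\beta\mapsto\eps\lambda(L\beta(\eps\,\cdot))$. We compare it with
\[\eta_\eps=\chi_1(t)\chi_2(u)\,\eps^{-1}\phi(t/\eps)\,dt\wedge\alpha,\]
extended by zero outside the image of $N_\eps$. Here $\chi_1$ and $\chi_2$ are cutoffs on the two factors of $N_\eps$, equal to $1$ for $\abs t<\eps^{1/2}/2$ and for $\delta>2\eps^\theta$ respectively. Step~2 gives
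\begin{equation}\label{eq-norm}
\norm{\eta_\eps}^2=\norm\phi^2+\eps^2\int_\hp\abs\phi^2g+O(\eps^3).
\end{equation}

The form $\dbar\eta_\eps$ is supported where $\phi$ or $\alpha$ is small. The gradient of $\chi_1$ is bounded in the metric \eqref{eq-metric}, and that of $\chi_2$ is $O(\eps^{-1})$. By \eqref{eq-df}, $\norm{\eta_\eps-\Pi\eta_\eps}=O(\eps^{10})$. This difference is holomorphic on $\{\abs{t-i\eps}<\eps/2\}\times W_0$, so Cauchy's estimates give
\begin{equation}\label{eq-pair}
\ip{\eta_\eps,k_\eps}=\norm\phi^2+O(\eps^3).
\end{equation}

We claim also that
\begin{equation}\label{eq-close}
\norm{k_\eps-\eta_\eps}=O(\eps).
\end{equation}
Let $\beta\in A^2(\Omega)$ and $\beta_t=u_t^*\beta(t)$. For almost every $t$, this is a closed square integrable form on $\{\delta>\eps^\theta\}$, which extends across the punctures. It is holomorphic on $W_0$, and its $(0,1)$-part is at most $C\abs t\delta^{-M}\abs{\beta_t}$. In the integral $\frac i2\int\chi_2\beta_t\wedge\ol{\alpha_t}$, replace $\alpha_t$ by $a$, and then $\ol a$ by $d\mathcal G$. The difference $\sigma^*\ol a$ in \eqref{eq-green} has type $(1,0)$, so it pairs only with the $(0,1)$-part of $\beta_t$. Using \eqref{eq-stokes} and the decay near $\mathcal E$, we get
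\[\abs{\frac i2\int\chi_2\beta_t\wedge\ol{\alpha_t}-L\beta(t)}\leq C(\abs t+\eps^{10})\norm{\beta_t}.\]
Multiply by $\chi_1\eps^{-1}\ol{\phi(t/\eps)}$ and integrate in $t$. The right side contributes $O(\eps)\norm\beta$. The term containing $L\beta$ equals $\ip{\beta,k_\eps}+O(\eps^{10})\norm\beta$. This follows from the analogue of \eqref{eq-stokes} on $\hp$, where the function corresponding to $\mathcal G$ is $O(\abs T^{-29})$. Hence $\norm{k_\eps-\Pi\eta_\eps}=O(\eps)$, which proves \eqref{eq-close}.

Expanding $\norm{k_\eps-\eta_\eps}^2$, and using \eqref{eq-norm} and \eqref{eq-pair}, we obtain
\begin{equation}\label{eq-key}
\norm{k_\eps}^2=\norm\phi^2-\eps^2\int_\hp\abs\phi^2g+\norm{k_\eps-\eta_\eps}^2+O(\eps^3).
\end{equation}
In particular, $\norm{k_\eps}^2=\norm\phi^2+O(\eps^2)$.

\emph{Step 4: the use of algebraicity.} Applying $L$ to both variables of $\B_\Omega$ gives a kernel $\kappa(t,\ol s)\B_\hp(t,s)$. By the choice of $W_0$, the function $\kappa$ is a convergent series in $t$ and $(t-\ol s)^{1/l}$, for some integer $l$. No negative powers occur, since comparison with inscribed bidiscs gives $\B_\Omega=O((\im t)^{-2})$ on the diagonal over $W_0$. If $\kappa_d$ is the homogeneous part of degree $d$, then
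\[\norm{k_\eps}^2=\sum_d\eps^d\,\lambda_T\ol\lambda_S\bigl[\kappa_d(T,\ol S)\,\B_\hp(T,S)\bigr].\]
By \eqref{eq-key}, the terms with $d<2$ add up to $\norm\phi^2$. The part $\kappa_2$ involves only integer powers, so
\[\kappa_2=c_1T^2+c_2\ol S^2+c_3(T-\ol S)^2 .\]
The last summand cancels the pole of $\B_\hp$, and is then annihilated by $\lambda$. The first two contribute $\int\abs\phi^2(c_1T^2+c_2\ol T^2)$. Comparing with \eqref{eq-key}, we find a constant $c'$, independent of $\phi$, such that
\[\int_\hp\abs\phi^2\bigl(g(T)+\re(c'T^2)\bigr)\geq0 .\]

Our functions $\phi$ are dense in the space $(T+i)^{-1}A^2(\hp)$. Indeed, after a Cayley transform this is the density of $(1-\zeta)^{27}\cx[\zeta]$ in the Bergman space of the disc. So we may take $\phi=(T+i)^{-2-\nu}$ with $\nu>0$. As $\nu\to0$, the integral is $\pi/(2\nu)$ times the coefficient of $\abs t^2$ in \eqref{eq-g}, plus a bounded term, because $T^2$ has mean zero on semicircles. Thus
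\[\norm{\dbar\Phi}\leq\norm{\alpha'+\partial\Phi}.\]
Since $\mathcal T$ is dense and contains $a$, we can let $\alpha'$ tend to $-\partial\Phi$ subject to \eqref{eq-constraint}. Hence $\dbar\Phi=0$.

It follows that $\Phi/a$ is a meromorphic extension of $v$ which is holomorphic at $q$. The extension is determined by its boundary values, and $q$ was arbitrary.\end{proof}

\section{Proof of Theorem~\ref{thm-transc}}\label{sec-transc}

In this section $\Omega$ is a connected reduced polyhedron of dimension $n\geq2$, with algebraic kernel.

\subsection{The walls met by a boundary curve}

\begin{prop}\label{prop-curve}
Let $F$ be a boundary curve over a generic $x$. There is a single branch $\tau$, holomorphic along $F$, which gives the last wall in \eqref{eq-edge} at every point of $\partial F\setminus\mathcal E$. It maps $F$ properly onto a component of $R\setminus\Gamma$, and this component lies on one side of its generic boundary points. The critical values of $\tau|_F$ are locally independent of $x$.
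\end{prop}

\begin{proof}
For $j\leq n-1$, fix all of $t_1,\dots,t_{n-1}$ except $t_j$. By Lemma~\ref{lem-limit}, the component adjacent to $F$ of the resulting two-dimensional leaf has an algebraic kernel. If $n=2$, this leaf is $\Omega$ itself. Proposition~\ref{prop-flat} gives a holomorphic vector field $V_j=\partial_{t_j}+v_j\partial_u$ along $F$, which annihilates the last branch $f$ on every boundary arc. Away from the punctures, $V_1,\dots,V_{n-1}$ span a field of hyperplanes in $TX$, transverse to $F$.

Start with the branch $\tau$ on one arc, and continue it along $F$. The identities $V_j\tau=0$ persist, so the kernel of $d\tau$ is always this hyperplane. Since $\Omega$ is reduced, a branch is determined by the kernel of its differential. Hence $\tau$ is single-valued on $F$, and agrees with the last branch on every other arc. Being algebraic, it extends over the punctures.

The open map $\tau|_F$ omits $\Gamma$, and its boundary values lie in $\Gamma$. So it is proper onto a component of $R\setminus\Gamma$. All but finitely many points of this component are values of $\tau$ on $\Omega$, so (W2) gives the one-sidedness.

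By transversality, a critical point of $\tau|_F$ is a puncture. At such a point $\tau_u=0$ and $V_j\tau=0$, so $\tau_{t_j}=0$. The critical value therefore has derivative zero with respect to each $x_j$.
\end{proof}

\subsection{A covering of the polyhedron}
Fix a generic vertex. Let $\tau_i$, with values in $R_i$, be the branches in \eqref{eq-orthant}. Let $U_i$ be the component of $R_i\setminus\Gamma_i$ containing their values on $\Omega$ near the vertex. Put $\Psi=(\tau_1,\dots,\tau_n)$ and $U=U_1\times\dots\times U_n$. Let $Y$ be the normalization of $R_1\times\dots\times R_n$ in the field generated by $\Psi$ and the functions on $X$. We have a finite map $\Psi:Y\to\prod R_i$ and a generically finite rational map $\pi:Y\dashrightarrow X$. The pair $(\pi,\Psi)$ is generically injective.

An \emph{edge} of $U$ is a set obtained by fixing $n-1$ coordinates $x$ on the boundary, and letting the remaining one range over $U_i$.

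\begin{lem}\label{lem-max}
Let $\mathcal U$ be a component of $\Psi^{-1}(U)$. Let $Z\subset Y$ be an irreducible hypersurface meeting $\mathcal U$, and $Z'$ a proper subvariety of $Z$. Then the closure of $Z\cap\mathcal U$ contains a point outside $Z'$ which lies over the closure of an edge.
\end{lem}

\begin{proof}
By Proposition~\ref{prop-curve}, $\ol U_i\neq R_i$, so $\ol{\mathcal U}$ lies in an affine open subset of $Y$. Take a regular function $P_2$ there which vanishes on $Z'$ but not on $Z$. Maximize $\abs{P_2}$ on the compact subset of $Z\cap\mathcal U$ where $r_i\circ\tau_i\leq-\eta$ for all $i$; here $r_i$ is the defining function of $U_i$. Choose a maximum point at which as many of these inequalities as possible are equalities.

Suppose that there are at most $n-2$ equalities. Then a curve in $Z$ passes through the point, on which the corresponding $\tau_i$ are constant. By the maximum principle $P_2$ is constant on this curve. Following the curve leads to a maximum point with one more equality. So there are at least $n-1$ equalities. Now let $\eta\to0$.
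\end{proof}

\begin{prop}\label{prop-cover}
There is a component $\mathcal U$ of $\Psi^{-1}(U)$ such that, after hypersurfaces are deleted, $\pi:\mathcal U\to\Omega$ is a finite covering. The sheets of $\ol{\mathcal U}$ over a generic edge are the graphs of the maps $\tau|_F$ of Proposition~\ref{prop-curve}.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of $y\in Y$ such that $\pi(y)$ is a generic vertex and $\pi^{-1}(\Omega)=\Psi^{-1}(U)$ near $y$. It is nonempty, and lies over $\partial U_1\times\dots\times\partial U_n$. Fix generic boundary values of all coordinates but the $i$-th. By Proposition~\ref{prop-curve}, the points of $\Sigma$ with these coordinates are exactly the generic boundary points of finitely many boundary curves, each mapped properly onto $U_i$. So the number of points of $\Sigma$ over a generic $b$ is constant in each variable separately, and hence constant.

Choose a linear function $z_0$ such that $z_0\circ\pi$ generically separates the sheets of $\Psi$. Consider the polynomial
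\[\prod_{y\in\Sigma,\ \Psi(y)=b}\bigl(\zeta-z_0(\pi y)\bigr).\]
Its coefficients are bounded on $\prod\partial U_i$. On each generic edge they are boundary values of bounded holomorphic functions, given by the same product over the boundary curves. Their iterated Poisson integrals are therefore holomorphic on $U$, and have these limits on the edges. The resulting polynomial divides the minimal polynomial of $z_0\circ\pi$, since it does so near a generic point of $\prod\partial U_i$. It thus defines a union of components of $\Psi^{-1}(U)$, whose sheets over generic edges are the boundary curves. Let $\mathcal U$ be one of these components.

By \eqref{eq-edge} and the definition of a leaf, there is a hypersurface $Z_0\subset Y$ with the following property. Every point of $\ol{\mathcal U}\setminus Z_0$ over a closed edge has a neighborhood in which $\mathcal U\subset\pi^{-1}(\Omega)$. We enlarge $Z_0$ so that $\pi$ is a finite unramified covering of a Zariski open subset of $X$ on its complement.

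Suppose that $\pi(\mathcal U\setminus Z_0)$ meets a wall. A wall is a union of level hypersurfaces, whose algebraic continuations also lie in walls. So $\mathcal U$ meets an irreducible hypersurface $Z\not\subset Z_0$ whose image misses $\Omega$. This contradicts Lemma~\ref{lem-max}, applied with $Z'=Z\cap Z_0$. Hence the connected set $\pi(\mathcal U\setminus Z_0)$ lies in $\Omega$. The boundary of $\mathcal U$ outside $Z_0$ lies over the walls. So $\mathcal U\setminus Z_0$ is a component of $\pi^{-1}(\Omega)\setminus Z_0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-transc}]
Here the leaf maps are single-valued, so $\pi$ is birational. After renumbering, $\Psi=(f_1,\dots,f_n)$. By Proposition~\ref{prop-cover}, $\Omega$ agrees off a hypersurface with a component of $\{\abs{f_1}<1,\dots,\abs{f_n}<1\}$. Every face therefore has an open piece on which $\abs{f_i}=1$ for some $i\leq n$. If also $\abs{f_j}=1$ on this piece, both functions are constant on its complex leaves, and $df_i\wedge df_j\equiv0$. Hence $j=i$, and $m=n$.
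\end{proof}

\section{Proof of Theorem~\ref{thm-rational}}\label{sec-rational}

Suppose that $D$, $G$ and $\Theta$ exist. Then $A^2(\Omega)$ is identified with the space of $G$-invariant forms in $A^2(D)$, which gives \eqref{eq-formula}. The sum $\sum_\gamma(\gamma\times\mathrm{id})^*\B_D$ is meromorphic on $\wh D$ and $G$-invariant in each variable. So $\B_\Omega$ is rational.

From now on, assume that $\B_\Omega$ is rational. By Lemma~\ref{lem-walls}, the results of Section~\ref{sec-transc} apply.

\subsection{The branch locus}

\begin{lem}\label{lem-connected}
A generic one-dimensional leaf is connected. Moreover, each point of $\partial F\subset\wt C$ corresponds to exactly one boundary point of the bordered surface $F$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-limit}, $\B_{F^\circ}$ is a nonzero rational kernel on the irreducible curve $C$. It vanishes on pairs of points from different components, so $F^\circ$ is connected.

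A point of $\wh F$ is determined by the pole of its kernel. Hence the ratios $\B_F(\cdot,w)/\B_F(\cdot,w')$ generate the function field of $\wh F$. These ratios are rational on $C$, so the inclusion $F\to\wh F$ extends holomorphically to $\wt C$. The second assertion follows from the continuity of this extension.
\end{proof}

\begin{lem}\label{lem-branch}
The map $\Psi:\mathcal U\to U$ is branched only over hypersurfaces of the form $\{b_i=\mathrm{const}\}$.
\end{lem}

\begin{proof}
Suppose that an irreducible ramification hypersurface $Z$ meets $\mathcal U$ and has an image not of this form. By Lemma~\ref{lem-max}, the closure of $Z\cap\mathcal U$ contains a point $y$, generic on $Z$, with at least $n-1$ coordinates on the boundary. If the equation of $\Psi(Z)$ does not involve the remaining coordinate, we can move that coordinate to the boundary as well. So, after renumbering, we may assume that $x=(b_1,\dots,b_{n-1})$ is real and generic at $y$, and that $\Psi(Z)$ is locally a graph $b_n=\gamma(x)$ with $\gamma$ nonconstant. In suitable coordinates at $y$,
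\[\Psi(x,u)=(x,\gamma(x)+u^k),\qquad k\geq2 .\]

If $\gamma(x)\in U_n$, the $u$-disc is part of a boundary curve. Then $\gamma(x)$ is a critical value which varies with $x$, contrary to Proposition~\ref{prop-curve}.

Suppose that $\gamma(x)\in\partial U_n$. Near $\Psi(y)$ the set $U$ is an orthant, and it meets $\Psi(Z)$. Its local preimage is therefore connected, and so lies in $\mathcal U$. Consequently the $u$-disc contains $k$ disjoint sectors which belong to boundary curves, each mapped onto a half-disc at $\gamma(x)$. They lie over one irreducible curve $C$. By Lemma~\ref{lem-connected}, they lie in the same boundary curve $F$, and end at the same boundary point of the bordered surface. They are disjoint in $F$, because $(\pi,\Psi)$ is generically injective and $\tau|_F$ is unique. But a proper map of bordered surfaces is locally injective at the boundary. This is a contradiction.
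\end{proof}

\subsection{The quotient map}
By Lemma~\ref{lem-branch}, $\mathcal U$ restricts to an unramified covering of a product $\prod U_i^*$, where $U_i^*$ is $U_i$ with finitely many points removed. It corresponds to a subgroup $H$ of finite index in $\prod\pi_1(U_i^*)$. The subgroup $H\cap\pi_1(U_i^*)$ defines a finite covering of $U_i^*$. Filling in its punctures gives a bordered surface $F_i$. Put $D=\prod F_i$.

The natural covering $D\to\mathcal U$ maps each generic slice $\{\xi\}\times F_i$ isomorphically onto a component of a slice of $\mathcal U$. Let $h$ be its composition with $\pi$. By Proposition~\ref{prop-cover}, $h:D\to\Omega$ is a finite covering off hypersurfaces. It maps each generic edge of $D$ isomorphically onto a boundary curve.

Let $p$ be a generic vertex of $\Omega$. Near $p$, the domain is the orthant \eqref{eq-orthant}. Each sheet of $h$ over this orthant extends to a local biholomorphism $h_j$, which maps $D$, near a point of $\prod\partial F_i$, onto the orthant. The map $\gamma_j=h_j^{-1}\circ h_1$ permutes the faces of $D$, and hence their foliations. Up to a permutation, it therefore acts on each coordinate separately.

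Consider an edge through the base point of $h_1$, and the corresponding edge through that of $h_j$. Both are mapped isomorphically by $h$ onto the same boundary curve. So each factor of $\gamma_j$ is the restriction of a conformal map between two of the $F_i$. Thus $\gamma_j$ extends to a split automorphism of $D$, and $h\circ\gamma_j=h$. The finite group $G$ of split automorphisms preserving $h$ is therefore transitive on generic fibers. Consequently $h$ induces a biholomorphism from $D/G$ to $\Omega$, off hypersurfaces. Let $\Theta$ be its inverse. Then \eqref{eq-formula} holds.

It remains to show that $\Theta$ is rational. For generic $\zeta\in\wh D$, consider
\[\B_G(\cdot,\zeta)=\sum_{\gamma\in G}\gamma^*\B_D(\cdot,\zeta).\]
It has a nonzero Laurent coefficient of order $(-2,\dots,-2)$ exactly at the points of the orbit of $\sigma\zeta$, where $\sigma$ reflects each factor. So it determines this orbit, even when it is known only up to a constant factor. By Hermitian symmetry, the ratios $\B_G(\cdot,\zeta)/\B_G(\cdot,\zeta')$, with $\zeta,\zeta'\in D$, separate generic points of $\wh D/G$. They therefore generate its function field. By \eqref{eq-formula}, their pullbacks under $\Theta$ are ratios $\B_\Omega(\cdot,w)/\B_\Omega(\cdot,w')$, which are rational. Hence $\Theta$ is rational.

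Restoring the pluripolar set and the hypersurface of Lemma~\ref{lem-walls} completes the proof. \qed

\subsection{Examples}\label{sec-examples}

\subsubsection{Known rational kernels}
For the monomial polyhedra of \cite{bcem}, which include the elementary Reinhardt domains of signature one, $D$ is the polydisc and $G$ is a finite group of diagonal rotations. For the symmetrized polydisc, $G$ is the symmetric group.

\subsubsection{Discs are not enough}
Let $0<c<1$, and let $E$ be the elliptic curve $y^2=x(x-c)(1-cx)$. The set $A=\{\abs x<1\}\subset E$ is an annulus, and $E$ is its double. Let $G$ be the group of order four acting on $A\times A$, generated by the interchange of the factors and by $(y,y')\mapsto(-y,-y')$. The functions
\[z_1=xx',\qquad z_2=\frac{yy'}{(1-cx)(1-cx')}\]
are bounded and $G$-invariant. With $s=x+x'$, we have
\[\frac{z_2^2}{z_1}=\frac{z_1-cs+c^2}{1-cs+c^2z_1}.\]
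The right side is a nondegenerate M\"obius function of $s$ when $z_1\neq1$. So $z_1$ and $z_2$ generate the function field of $(E\times E)/G$. They map the complement of $\{z_1=0\}$ in $(A\times A)/G$ biholomorphically onto a bounded pseudoconvex domain in $\cx^2$.

By Theorem~\ref{thm-rational}, this domain has a rational kernel. Its boundary curves are annuli. By Lemma~\ref{lem-limit} the kernel determines the boundary curves, and these are discs for a quotient of the bidisc. So the factors in Theorem~\ref{thm-rational} cannot always be taken to be discs.

\subsubsection{Having $n$ faces is not enough}
Let $\Omega=\{\abs{z_1}<1,\ \abs{z_2^2-z_1/2}<1\}$. On the boundary curve $z_1=x$, where $\abs x=1$, the second defining function has the critical value $-x/2$. This value depends on $x$. By Proposition~\ref{prop-curve}, $\B_\Omega$ is transcendental.

\end{document}
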